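\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\fa{\mathfrak a}
\def\fp{\mathfrak p}

\begin{document}

\title{Maillet--Baker continued fractions with short repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continued fraction is quadratic or transcendental when a
segment making up a fixed, arbitrarily small, proportion of its first $N$
partial quotients is tiled by $N^{o(1)}$ copies of a bounded number of
short blocks, under mild growth and regularity conditions. This extends
criteria of Adamczewski and Bugeaud and of Bugeaud, which need a
repetition of length proportional to $N$. The proof rests on a theorem on
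polynomial relations of large degree between the convergents to an
algebraic number.
\end{abstract}
\maketitle

\section{Introduction}

It is expected that every real algebraic number of degree at least three
has unbounded partial quotients. This question, which goes back to
Khintchine \cite{Kh}, is not settled for a single such number. What can be
done is to exclude certain patterns from the expansion.

Maillet \cite{Ma} and A. Baker \cite{Ba} excluded very long periodic
stretches. Adamczewski and Bugeaud \cite{AB} showed, by means of the Schmidt
Subspace Theorem, that a periodic stretch need only occupy an arbitrarily
small fixed proportion of the expansion read so far, no pattern being
imposed on the other partial quotients. Bugeaud \cite{Bu} then replaced
the periodic stretch by two occurrences of one long block. In all these
criteria, a block of length $\gg N$ occurs twice among the first $N$
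partial quotients. Quantitative forms of the Subspace Theorem save a power
of $\log N$ on this length.

The aim of this paper is to treat blocks of length $N^{1-o(1)}$, still
imposing a pattern on only an arbitrarily small proportion of the partial
quotients. We replace the periodic stretch by an \emph{arbitrary} word of
length $N^{o(1)}$ in a bounded number of blocks. Such a word need not
contain a long repetition, and we do not use quadratic approximants. We
observe instead that it forces a polynomial relation, of unbounded degree,
between a bounded number of convergents. We then prove that such relations
are very rare for algebraic numbers.

Section \ref{earlier} recalls the known criteria. Ours are stated in
Section \ref{main}. The theorem on relations between convergents occupies
Section \ref{rel}. Section \ref{aux} contains three lemmas, and
Section \ref{proofs} the proofs of the criteria.

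\section{Earlier results}\label{earlier}

Except in Section \ref{rel}, ${\bf a}=(a_n)_{n\ge0}$ denotes a sequence
of positive integers which is not ultimately periodic, and $p_n/q_n$ is
the $n$-th convergent to
$$
\xi=[a_0;a_1,a_2,\ldots].
$$
Finite sequences of positive integers are viewed as words. We write $|W|$
for the length of $W$, and $W^\lambda$ for $\lambda$ consecutive copies of
$W$. The expansions of Maillet and Baker are those for which there are
positive integers $n_k,\lambda_k,r_k$ and words $B_k$ of length $r_k$ with
\begin{equation}\label{rep}
a_{n_k}\ldots a_{n_k+\lambda_kr_k-1}=B_k^{\lambda_k},\qquad
n_{k+1}\ge n_k+\lambda_kr_k\qquad(k\ge0).
\end{equation}
For bounded ${\bf a}$ and $(r_k)$, Baker proved that $\xi$ is
transcendental if $\limsup\lambda_k/n_k$ exceeds a constant depending on
$\max a_n$. The main result of \cite{AB}, Theorem 3.2 there, lowers this
constant to zero.

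\begin{theo}[Adamczewski and Bugeaud]\label{thAB}
If \eqref{rep} holds, if $(q_n^{1/n})_{n\ge1}$ is bounded, and if
\begin{equation}\label{lin}
\limsup_{k\to\infty}\frac{\lambda_k}{n_k}>0,
\end{equation}
then $\xi$ is transcendental.
\end{theo}

It is contained in the following later result \cite[Theorem 1.3]{Bu}.

\begin{theo}[Bugeaud]\label{thB}
Let $(q_n^{1/n})_{n\ge1}$ be bounded and let $c>0$. If infinitely many
prefixes $a_1\ldots a_N$ have the form $UAVA'$, where $|A|\ge cN$ and $A'$
is $A$ or its mirror image, then $\xi$ is transcendental.
\end{theo}

With the Quantitative Subspace Theorem of Evertse and Ferretti \cite{EF13}
one can let $c$ decrease slowly, provided that repetitions occur at every
scale. Stephan \cite{St} uses in this way repetitions of length
$N/(\log N)^\delta$, with $\delta<1/2$, to bound the block complexity of
algebraic numbers from below. He also explains why $1/2$ is the limit of
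that method.

Suppose now that $n_{k+1}=n_k+\lambda_kr_k$ for all $k$, as in Baker's
example
\begin{equation}\label{xiab}
\xi_{a,b}=[1;\underbrace{a,\ldots,a}_{\lambda_0},
\underbrace{b,\ldots,b}_{\lambda_1},
\underbrace{a,\ldots,a}_{\lambda_2},\ldots]\qquad(a\ne b).
\end{equation}
Then $\xi$ is transcendental if $\liminf\lambda_{k+1}/\lambda_k>2$
\cite[Theorem 3.4]{AB}. When $(q_n^{1/n})$ is bounded, $2$ may be replaced
by $1$ \cite[Theorem 1.4]{Bu}.

\section{Main results}\label{main}

Our main result says that the prefixes of the expansion of an algebraic
number cannot be shortened by a fixed proportion by means of a small
dictionary.

\begin{theo}\label{th1}
Assume that $(q_n^{1/n})_{n\ge1}$ is bounded. Let $s\ge1$ and $c>0$, and
let $(N_k)$ be an increasing sequence of integers. Suppose that, for every
$k$, there is a set $\mathcal D_k$ of at most $s$ words with
$$
\sum_{A\in\mathcal D_k}|A|\le(1-c)N_k,
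$$
such that $a_1\ldots a_{N_k}$ is a concatenation of $\ell_k$ words of
$\mathcal D_k$, where
\begin{equation}\label{sub}
\lim_{k\to\infty}\frac{\log\ell_k}{\log N_k}=0.
\end{equation}
If at least one of the sequences $(\ell_k)$ and $(\log N_{k+1}/\log N_k)$
is bounded, then $\xi$ is transcendental.
\end{theo}

Theorem \ref{thAB} follows from the case $\ell_k=3$, applied to the
prefixes $UAA$ with $A=B_k^{\lfloor\lambda_k/2\rfloor}$. The prefixes
$UAVA$ of Theorem \ref{thB} correspond to $\ell_k=4$. What is new is that
$\ell_k$ may be as large as $N_k^{o(1)}$. The regularity condition is then
satisfied even by $N_k=2^{2^k}$.

For example, fix $c>0$, however small. For each $j$, cut the interval
$(2^j,(1+c)2^j]$ into consecutive intervals of length
$2^{j-\lfloor\sqrt j\rfloor}$, and let $a_n$ be constant on each of them,
with value $1$ or $2$ chosen at will. Choose the remaining partial
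quotients freely in a finite set. The resulting number is quadratic or
transcendental. More generally, we can replace \eqref{lin} by a sublinear
condition.

\begin{coro}\label{co1}
Assume that \eqref{rep} holds, that $(q_n^{1/n})_{n\ge1}$ is bounded, that
the words $B_k$ belong to a finite set, and that the $\lambda_k$ are powers
of an integer $b\ge2$. Suppose that, for some $c>0$ and every large $N$,
the repetitions \eqref{rep} cover a subinterval of $[1,N]$ of length at
least $cN$. If
$$
\liminf_{k\to\infty}\frac{\log\lambda_k}{\log n_k}\ge1,
$$
then $\xi$ is transcendental.
\end{coro}

This applies to \eqref{xiab} with
$\lambda_k=2^{\lfloor\log^2(k+1)\rfloor}$, whose growth is far from
exponential.

The assumption on $q_n$ disappears if words are measured by their
\emph{weight}
$$
\|b_1\ldots b_n\|=\log(1+b_1)+\cdots+\log(1+b_n)
$$
instead of their length. We may also allow mirror images, and the insertion
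of arbitrary words of small total weight.

\begin{theo}\label{th2}
Let $s\ge1$ and $0<c<1$. Let $(N_k)$ be an increasing sequence of integers
and put $T_k=\|a_1\ldots a_{N_k}\|$. Suppose that, for every $k$, we are
given a set $\mathcal D_k$ of at most $s$ words and a factorization of
$a_1\ldots a_{N_k}$ into $\ell_k$ words, such that:
\begin{itemize}
\item[(i)] $\sum_{A\in\mathcal D_k}\|A\|\le(1-c)T_k$;
\item[(ii)] the factors which are neither words of $\mathcal D_k$ nor
mirror images of such words have total weight at most $T_k^{1-c}$;
\item[(iii)] $\log\ell_k/\log T_k$ tends to $0$.
\end{itemize}
If at least one of the sequences $(\ell_k)$ and $(\log T_{k+1}/\log T_k)$
is bounded, then $\xi$ is transcendental.
\end{theo}

Theorem \ref{th2} contains Theorems \ref{thB} and \ref{th1}. It also
unifies the two results quoted after \eqref{xiab}; only the case
$\ell_k=3$ is needed for this.

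\begin{coro}\label{co2}
If \eqref{rep} holds with $n_{k+1}=n_k+\lambda_kr_k$ for all $k$, and if
$\liminf\lambda_{k+1}/\lambda_k>1$, then $\xi$ is transcendental.
\end{coro}

Theorem \ref{th1} without \eqref{sub} would answer Khintchine's question,
as one sees by taking words of length one. Condition \eqref{sub} marks the
limit of our Diophantine criterion; see the remark after
Corollary \ref{cocrit}. We have not been able to remove the regularity
condition when $(\ell_k)$ is unbounded, nor the arithmetic condition on
$\lambda_k$ in Corollary \ref{co1}.

\section{Polynomial relations between convergents}\label{rel}

This section does not depend on the others. For a non-zero integer
polynomial $P$, we denote by $\deg P$ its total degree and by $h(P)$ the
logarithm of its length, the length being the sum of the absolute values
of the coefficients.

Fix an integer $K\ge1$ and a real number $0<c<1$. Let
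$\beta=(\beta_1,\ldots,\beta_r)$, with $1\le r\le K$, be a tuple of
convergents to a real number $\xi$, with denominators $Q_1,\ldots,Q_r$. We
call $\beta$ \emph{spaced at scale $T$} if the numbers $t_i=(\log Q_i)/T$
satisfy
$$
c\le t_i\le1,\qquad |t_i-t_l|\ge c\quad(i\ne l).
$$

\begin{theo}\label{threl}
Let $\xi$ be a real algebraic number of degree at least three. There are
positive integers $m$ and $C$, depending only on $\xi$, $K$ and $c$, with
the following property. Let $E\ge2$ and $T_0=1$. For $j=1,\ldots,m$, let
$T_j\ge E^CT_{j-1}$ and let $\beta^{(j)}$ be a tuple of convergents to
$\xi$ spaced at scale $T_j$. Then there is an index $j$ for which no
non-zero integer polynomial $P$ with
$$
\deg P\le E,\qquad h(P)\le E^{-C}T_j
$$
vanishes at $\beta^{(j)}$.
\end{theo}

The point is that $m$ does not depend on $E$, and that all the losses are
polynomial in $E$.

\begin{coro}\label{cocrit}
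Let $\xi$ be a real number, neither rational nor quadratic, and let $T_k$
tend to infinity. Suppose that, for every large $k$, a tuple of convergents
to $\xi$ spaced at scale $T_k$ is a zero of a non-zero integer polynomial
$P_k$ with
$$
\deg P_k\le T_k^{o(1)},\qquad h(P_k)\le T_k^{1-c}.
$$
If $(\deg P_k)$ or $(\log T_{k+1}/\log T_k)$ is bounded, then $\xi$ is
transcendental.
\end{coro}

\begin{proof}
Assume that $\xi$ is algebraic. If the degrees are bounded by $E\ge2$, any
$m$ sufficiently large and distant terms of $(T_k)$ contradict
Theorem \ref{threl}. Otherwise there is $\sigma>1$ such that
$[Y,Y^\sigma]$ contains a term of $(T_k)$ for every large $Y$. Take $X$
large, and choose such a term for each $Y=X^{(2\sigma)^j}$, $0\le j<m$.
These $m$ scales contradict Theorem \ref{threl} with $E=X^{c/C}$.
\end{proof}

The exponent $o(1)$ cannot be replaced by a positive constant independent
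of $K$. Indeed, take any $K\ge2$ convergents with denominators at most
$e^T$. There are $2^{(D+1)^K}$ polynomials with coefficients in $\{0,1\}$
and partial degrees at most $D$, and they take at most $e^{O(DT)}$ values
at this point. Hence there is always a relation of degree
$O(T^{1/(K-1)})$ with coefficients in $\{0,\pm1\}$. Moreover, if $c<1/K$,
Roth's theorem \cite{Ro} shows that an algebraic irrational number has
spaced $K$-tuples at every large scale.

\medskip

Our proof of Theorem \ref{threl} follows the scheme of Faltings and
W\"ustholz \cite{FW}: an auxiliary polynomial on a product of subvarieties
is obtained from the law of large numbers, and the Product Theorem then
lowers the dimension. The mean value in Step 1 below is a normalized
Hilbert weight, as in \cite{EF02}. Steps 3 and 4 adapt the Eisenstein
estimate and the norm argument used in proofs of Vojta's inequality; see
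\cite[Chapter 11]{BG} and \cite{Re05}. The additional ingredient is
Lemma \ref{lemord}, which gives a gain on every hypersurface, uniformly in
its degree.

Consider a polynomial or a power series in $m$ blocks of variables. Its
\emph{index} at a point, with respect to $(d_1,\ldots,d_m)$, is the minimum
of $\sum n_j/d_j$ over the monomials of its Taylor expansion at this point,
$n_j$ being the degree of the monomial in the $j$-th block. We use
Faltings' Product Theorem \cite{Fa} in the following form.

\begin{theo}[Faltings, Evertse]\label{thprod}
For $m\ge2$ and $K\ge1$ there is a constant $\kappa$ with the following
property. Let $0<\eps\le1/2$, and let $d_1,\ldots,d_m$ be positive integers
with $d_j\ge\eps^{-\kappa}d_{j+1}$. Let $R$ be a non-zero integer
polynomial in $m$ non-empty blocks of at most $K$ variables, of degree at
most $d_j$ in the $j$-th block. If the index of $R$ at a rational point
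$(y_1,\ldots,y_m)$ exceeds $\eps$, then some $y_j$ is a zero of a non-zero
integer polynomial $P$ with
$$
\deg P\le\eps^{-\kappa},\qquad
h(P)\le\eps^{-\kappa}\,\frac{d_1+h(R)}{d_j}.
$$
\end{theo}

This is a weak form of Evertse's explicit version \cite{Ev}; see also
\cite{Re01}. Applied to the homogenization of $R$, that result puts some
$y_j$ on a proper subvariety whose degree and height, multiplied by the
degree of its field of definition, obey bounds of the above shape. The
Chow form of the union of its conjugates provides the equation $P$.

From now on $\xi$ is algebraic of degree $d\ge3$. For a vector $\delta$
with non-negative entries, $|\delta|$ is the sum of the entries. Put
$Y_i=X_i-\xi$. Given a non-zero polynomial $P(X_1,\ldots,X_r)$ and a
vector $\omega$ with positive entries, let $v_\omega(P)$ be the minimum of
$\omega\cdot\nu$ over the monomials $Y^\nu$ occurring in $P$.

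\begin{lem}\label{lemord}
There is $\gamma\in(0,1]$, depending only on $\xi$, $K$ and $c$, with the
following property. Let $r\le K$, and let $\omega\in[c/2,1]^r$ satisfy
$|\omega_i-\omega_l|\ge c/2$ for $i\ne l$. Then every non-zero
$P\in\Q[X_1,\ldots,X_r]$, with partial degrees
$\delta=(\delta_1,\ldots,\delta_r)$, satisfies
$$
\omega\cdot\delta-2v_\omega(P)\ge\gamma|\delta|.
$$
\end{lem}

\begin{proof}
Suppose not. The admissible vectors $\omega$ form a compact set, and the
left-hand side divided by $|\delta|$ is uniformly Lipschitz in $\omega$.
So there are a fixed $r$, a fixed admissible $\omega$, and a sequence of
non-constant polynomials $P_n$, with partial degrees $\delta^{(n)}$, such
that
$$
\Gamma_n:=\omega\cdot\delta^{(n)}-2v_\omega(P_n)\le o(|\delta^{(n)}|).
$$
Let $f_n(x_1,\ldots,x_r)$, with $x_i\in\C^2$, be the multihomogeneous form
attached to $P_n$, scaled so that its maximum modulus on the unit polydisc
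$\|x\|_\infty\le1$ is $1$. The functions
$\phi_n=|\delta^{(n)}|^{-1}\log|f_n|$ are plurisubharmonic on $\C^{2r}$
and at most $\log\|x\|_\infty$. Let $\phi$ be the upper semicontinuous
regularization of $\limsup\phi_n$. By Hartogs' lemma and our
normalization, $\phi$ is not identically $-\infty$, and it is
plurisubharmonic; see \cite[Chapter 2]{Kl}. Moreover,
\begin{equation}\label{hom}
\phi(2x)=\phi(x)+\log2.
\end{equation}

Let $\xi_1,\xi_2,\xi_3$ be distinct conjugates of $\xi$, and put
$L_a(y,y')=y-\xi_ay'$. For $a\ne b$, write
$$
f_n(x)=\sum_\nu c_\nu\prod_{i=1}^r
L_a(x_i)^{\nu_i}L_b(x_i)^{\delta^{(n)}_i-\nu_i}.
$$
By Cauchy's inequalities, $\sum|c_\nu|\le e^{O(|\delta^{(n)}|)}$. Since
$P_n$ has rational coefficients, its weighted order at
$(\xi_a,\ldots,\xi_a)$ is $v_\omega(P_n)$, and likewise for $\xi_b$. As
$L_a/L_b$ is a local coordinate at $\xi_a$ and $L_b/L_a$ is one at
$\xi_b$, both $\omega\cdot\nu$ and $\omega\cdot(\delta^{(n)}-\nu)$ are at
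least $v_\omega(P_n)$ when $c_\nu\ne0$. For such $\nu$ we therefore have
\begin{equation}\label{slab}
|\omega\cdot(2\nu-\delta^{(n)})|\le\Gamma_n.
\end{equation}

Define $H_{ab}\in\mathfrak{sl}_2(\C)$ by $L_a\circ H_{ab}=L_a$ and
$L_b\circ H_{ab}=-L_b$, and put
$$
g_{ab}(z)=\bigl(\exp(z\omega_iH_{ab})\bigr)_{1\le i\le r}
\in{\rm SL}_2(\C)^r\qquad(z\in\C).
$$
By \eqref{slab},
$$
\phi_n(g_{ab}(z)x)\le\log\|x\|_\infty+O(1)+|z|\,\Gamma_n/|\delta^{(n)}|,
$$
where $O(1)$ is independent of $n$, $z$ and $x$. Letting $n$ tend to
infinity and regularizing in $x$, we get
$\phi(g_{ab}(z)x)\le\log\|x\|_\infty+O(1)$ for all $z$. A subharmonic
function on $\C$ which is bounded above is constant. Hence $\phi$ is
invariant under all the $g_{ab}(z)$.

The matrices $H_{12},H_{13},H_{23}$ span $\mathfrak{sl}_2(\C)$, because the
quadratic form $\det(y,H_{ab}y)$ is a non-zero multiple of $L_aL_b$, and
these three products are linearly independent. The Lie algebra generated
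by our one-parameter groups thus contains $(\omega_iH)_i$ for every
$H\in\mathfrak{sl}_2(\C)$. Taking brackets, we see that it contains
$(\omega_i^nH)_i$ for every $n\ge1$. The $\omega_i$ being distinct and
non-zero, it is the whole of $\mathfrak{sl}_2(\C)^r$. So the $g_{ab}(z)$
generate the connected group ${\rm SL}_2(\C)^r$. Since $x$ and $2x$ lie in
the same orbit of this group, \eqref{hom} forces $\phi\equiv-\infty$, a
contradiction.
\end{proof}

We now fix
$$
m=\lceil32dK^2/\gamma^2\rceil.
$$
In the rest of the section, implied constants depend only on $\xi$, $K$
and $c$. As $E\ge2$, constant factors are absorbed by $E^{O(1)}$.

\begin{prop}\label{descent}
There is a constant $C_0\ge1$ with the following property. Let $E\ge2$ and
$0<\eta\le E^{-C_0}$, and let $T_1,\ldots,T_m$ satisfy
$T_{j+1}\ge E^{C_0}T_j$. For each $j$, let $\beta^{(j)}$ be spaced at scale
$T_j$, and suppose that it is a zero of a non-zero integer polynomial $P_j$
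with
$$
\deg P_j\le E,\qquad 1+h(P_j)\le\eta T_j.
$$
Then some $\beta^{(j)}$ has at least two coordinates, and the tuple
obtained by deleting its last coordinate is a zero of a non-zero integer
polynomial $P$ with
$$
\deg P\le E^{C_0},\qquad 1+h(P)\le E^{C_0}\eta T_j.
$$
\end{prop}

\begin{proof}
No implied constant depends on $C_0$, which is chosen large at the end.
Let $r_j$ be the number of coordinates of $\beta^{(j)}$, and let
$Q_{ji}=e^{t_{ji}T_j}$ be their denominators. We view $P_j$ as a polynomial
in a block $X_j=(X_{j1},\ldots,X_{jr_j})$, and we put $Y_{ji}=X_{ji}-\xi$.

A factor $P'$ of $P_j$ satisfies $h(P')\le h(P_j)+KE$. After multiplying
$\eta$ by $1+KE$, we may therefore assume that each $P_j$ is irreducible.
If $r_j=1$, then $h(P_j)\ge\log Q_{j1}\ge cT_j$, which is impossible for
large $C_0$. So $r_j\ge2$ for all $j$. If some $P_j$ does not involve its
last variable, we take $P=P_j$. If it does, and the derivative in this
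variable vanishes at $\beta^{(j)}$, we take for $P$ the resultant of $P_j$
and of this derivative. We may thus assume that
\begin{equation}\label{smooth}
\frac{\partial P_j}{\partial X_{jr_j}}(\beta^{(j)})\ne0\qquad(1\le j\le m).
\end{equation}
Then $P_j$ is absolutely irreducible, since otherwise all its conjugate
factors would vanish at the rational point $\beta^{(j)}$. Hence
$P_1,\ldots,P_m$ generate a prime ideal $\fp$ of $\K[X]$, where
$\K=\Q(\xi)$.

\medskip\noindent
{\it Step 1. A dimension count.}
Fix an integer $b\ge\max(2/c,16K/\gamma)$, and put $\theta=1/b$,
$G=\lfloor E\rfloor+1$ and $\Omega=bG^K$. Let $\omega_{ji}$ be the largest
number not exceeding $t_{ji}$ such that $\Omega\omega_{ji}$ is an integer
congruent to $G^{i-1}$ modulo $G^K$. Then
$t_{ji}-\theta<\omega_{ji}\le t_{ji}$, so Lemma \ref{lemord} applies to
$\omega_j=(\omega_{ji})_i$. The map $\nu\mapsto\omega_j\cdot\nu$ is
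injective on $\{0,\ldots,G-1\}^{r_j}$. Consequently $P_j$ has a single
monomial $Y_j^{\mu_j}$ of least $\omega_j$-weight, and the weights of its
other monomials are larger by at least $1/\Omega$.

Let $N$ be very large in terms of all the data, and put
$D_j=\lceil N/T_j\rceil$. Then
\begin{equation}\label{DT}
N\le D_jT_j\le(1+\theta)N,\qquad D_j(1+h(P_j))\le2\eta N.
\end{equation}
For $\nu=(\nu_1,\ldots,\nu_m)$ set
$$
w(\nu)=\sum_{j=1}^m\frac{\omega_j\cdot\nu_j}{D_j},\qquad
\Sigma=\sum_{j=1}^m|\omega_j|,\qquad
\tau=\frac\Sigma2+\frac{m\gamma}8.
$$
Let $\fa$ be the ideal of $\K[X]$ spanned by the $Y^\nu$ with
$w(\nu)\ge\tau$. Let $\mathcal R$ be the space of polynomials of degree at
most $D_j$ in each variable of the $j$-th block, and let $n$ be the
dimension of its image in $\K[X]/\fp$. We claim that
\begin{equation}\label{count}
\text{the image of $\mathcal R$ in $\K[X]/(\fp+\fa)$ has dimension at most
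$n/(2d)$.}
\end{equation}

Consider one block, drop the index $j$, and let $\delta$ be the vector of
partial degrees of $P$. The multiples of $P$ with partial degrees at most
$D$ are spanned by the $Y^\nu P$ with $0\le\nu_i\le D-\delta_i$. The
exponents of their lowest monomials fill the box
$\mathcal B=\mu+\prod_i\{0,\ldots,D-\delta_i\}$. Thus the $Y^\nu$ with
$\nu$ in $\mathcal S=\{0,\ldots,D\}^r\setminus\mathcal B$ form a basis,
modulo $P$, of the polynomials with partial degrees at most $D$.

The function $2\omega\cdot\nu-D|\omega|$ has mean $0$ on
$\{0,\ldots,D\}^r$. Its mean on $\mathcal B$ is
$2\omega\cdot\mu-\omega\cdot\delta$, which is at most $-\gamma|\delta|$ by
Lemma \ref{lemord}. Since $\#\mathcal S\le|\delta|(D+1)^{r-1}$, the mean of
$2\omega\cdot\nu/D-|\omega|$ on $\mathcal S$ is at least
$$
\frac{\gamma\prod_i(D-\delta_i+1)}{D(D+1)^{r-1}}\ge\frac\gamma2,
$$
because $N$ is large. Observe that $|\delta|$ has cancelled.

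Now $n=\prod_j\#\mathcal S_j$. If $\nu$ is uniformly distributed on
$\prod_j\mathcal S_j$, then $2w(\nu)-\Sigma$ is a sum of $m$ independent
variables with values in $[-K,K]$ and means at least $\gamma/2$. By
Chebyshev's inequality, $w(\nu)<\tau$ has probability at most
$mK^2/(m\gamma/4)^2\le1/(2d)$. This proves \eqref{count}.

\medskip\noindent
{\it Step 2. The auxiliary polynomial.}
We need equations of small height for $\fp+\fa$. Call a monomial in $Y$
\emph{reduced} if it is divisible by none of the $Y_j^{\mu_j}$. The reduced
monomials outside $\fa$ are linearly independent modulo $\fp+\fa$. To see
this, consider the products $M_1\cdots M_m$ in which $M_j$ is either a
reduced monomial in $Y_j$, or a monomial in $Y_j$ times $P_j$. Every
monomial is the lowest monomial of exactly one such product. So the
products not in $\fa$ form a basis of $\K[X]/\fa$. Expanding the monomials
of the other blocks in the same way, we see that each $Y^\nu P_j$ is,
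modulo $\fa$, a combination of products whose $j$-th factor is of the
second kind. The independence follows.

Let $g$ be a positive integer such that $g\xi$ is an algebraic integer, and
put $\mathcal O=\Z[g\xi]$. The \emph{size} of an element of $\mathcal O[Y]$
is the logarithm of the largest of the lengths of its conjugates. Write
$$
g^GP_j=\alpha_jY_j^{\mu_j}-S_j\in\mathcal O[Y_j],
$$
where $Y_j^{\mu_j}$ does not occur in $S_j$. This polynomial has size at
most $h(P_j)+O(E)$. Define a $\K$-linear operator $\Theta_j$ by
$$
\Theta_jY^\nu=
\begin{cases}
Y^\nu Y_j^{-\mu_j}S_j&\text{if $Y_j^{\mu_j}$ divides $Y^\nu$,}\\
\alpha_jY^\nu&\text{otherwise,}
\end{cases}
$$
and put
$$
l_j=\lceil\tau\Omega D_j\rceil,\qquad
\Theta=\Theta_1^{l_1}\cdots\Theta_m^{l_m},\qquad
\alpha=\alpha_1^{l_1}\cdots\alpha_m^{l_m}.
$$
For every $F$ we have $\Theta F\equiv\alpha F$ modulo $\fp$. Each use of
the first rule increases $w$ by at least $1/(\Omega D_j)$, so every
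monomial of $\Theta F$ is reduced or lies in $\fa$. By the independence
just proved,
\begin{equation}\label{iff}
F\in\fp+\fa\quad\Longleftrightarrow\quad\Theta F\in\fa.
\end{equation}

Choose $n$ monomials $X^\nu$ in $\mathcal R$ which are linearly independent
modulo $\fp$. For each of them, $g^{mKD_1}\Theta X^\nu$ lies in
$\mathcal O[Y]$, and by \eqref{DT} its degree and its size are at most
$$
O(D_1)+\sum_jl_j\bigl(h(P_j)+O(E)\bigr)\le E^{O(1)}\eta N.
$$
We look for a combination $F$ of these $n$ monomials, with coefficients in
$\Z$, such that $\Theta F\in\fa$. By \eqref{count} and \eqref{iff}, this
linear system has rank at most $n/(2d)$ over $\K$. We keep a maximal set of
independent equations and expand them in the basis
$1,g\xi,\ldots,(g\xi)^{d-1}$. This gives at most $n/2$ equations with
integer coefficients bounded by $\exp(E^{O(1)}\eta N)$. Since
$\log n=O(D_1)$, Siegel's lemma \cite[Section 2.9]{BG} yields
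$F\in\mathcal R\cap\Z[X]$ with
\begin{equation}\label{F}
F\notin\fp,\qquad\Theta F\in\fa,\qquad h(F)\le E^{O(1)}\eta N.
\end{equation}

Let $x$ be a complex point such that
\begin{equation}\label{near}
P_j(x_j)=0,\qquad|x_{ji}-\xi|\le2Q_{ji}^{-2}\qquad\text{for all $i,j$.}
\end{equation}
Then $F(x)=\alpha^{-1}(\Theta F)(x)$. As $\alpha$ is a non-zero algebraic
integer of size at most $E^{O(1)}\eta N$, we have
$|\alpha|^{-1}\le\exp(E^{O(1)}\eta N)$. Since
$t_{ji}T_j\ge N\omega_{ji}/D_j$, the monomial $Y^\nu$ has modulus at most
$2^{|\nu|}e^{-2Nw(\nu)}$ at $x$. Therefore
$$
|F(x)|\le\exp\bigl(E^{O(1)}\eta N-2\tau N\bigr).
$$
On the other hand, $\Delta=\prod_{i,j}Q_{ji}^{D_j}$ satisfies
$$
\log\Delta\le(1+\theta)N\sum_{i,j}t_{ji}\le N(\Sigma+2mK\theta)
\le2\tau N-\frac{m\gamma}8N.
$$
As $m\gamma/8\ge4$, we conclude that, if $C_0$ is large,
\begin{equation}\label{small}
|\Delta F(x)|\le e^{-N}\quad\text{for every $x$ satisfying \eqref{near}.}
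\end{equation}

\medskip\noindent
{\it Step 3. Vanishing along the hypersurfaces.}
Consider again one block, and drop the index $j$. The polynomial
$\widetilde P(U)=(Q_1\cdots Q_r)^GP(\beta+U)$ has integer coefficients, no
constant term, and $h(\widetilde P)=O(ET)$. By \eqref{smooth}, the
coefficient $a$ of $U_r$ in it is non-zero. With
$u=(u_1,\ldots,u_{r-1})$, we have
$$
a^{-2}\widetilde P(a^2u,av)=v-\Psi(u,v),
$$
where $\Psi$ has integer coefficients and length $A\le e^{O(ET)}$, and each
of its monomials is divisible by $v^2$ or by some $u_i$. Iteration shows
that the equation $v=\Psi(u,v)$ has a unique formal solution $v(u)$ without
constant term, and that $v(u)\in\Z[[u]]$.

Choose $\rho=e^{-C_1ET}$, with a constant $C_1\ge1$ such that $A\rho<1$ and
$a^2\rho\le e^{-2T}$. For $|u_i|\le\rho^2$ and $|v|=\rho$ we have
$|\Psi|\le A\rho^2<\rho$. By Rouch\'e's theorem, $v(u)$ is holomorphic and
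bounded by $\rho$ on the polydisc $|u_i|\le\rho^2$. On this polydisc, the
point $x(u)=\beta+(a^2u,av(u))$ satisfies \eqref{near}.

Doing this in every block, we obtain a power series
$$
\Phi=\Delta F\bigl(x_1(u^{(1)}),\ldots,x_m(u^{(m)})\bigr).
$$
Its coefficients are integers, because $F\in\mathcal R\cap\Z[X]$. By
\eqref{small}, \eqref{DT} and Cauchy's inequalities, the coefficient of a
monomial of degree $n_j$ in $u^{(j)}$, $1\le j\le m$, has modulus at most
$$
\exp\Bigl(-N+2C_1E\sum_jn_jT_j\Bigr)
\le\exp\Bigl(-N+4C_1EN\sum_j\frac{n_j}{D_j}\Bigr).
$$
Hence the index of $\Phi$ at the origin, with respect to
$(D_1,\ldots,D_m)$, is at least $1/(4C_1E)$.

\medskip\noindent
{\it Step 4. Elimination.}
Starting from $F$, take successively the resultant with $P_j$ in the
variable $X_{jr_j}$, for $j=1,\ldots,m$. We obtain an integer polynomial
$R$ in the remaining variables $X'$, which belongs to the ideal
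$(F,P_1,\ldots,P_m)$. Up to powers of the leading coefficients of the
$P_j$, it is the product of the values $F(X',z)$, where each $z_j$ runs
over the roots of $P_j(X'_j,\cdot)$ in an algebraic closure of $\K(X')$.
Each $(X',z)$ is a generic zero of the prime ideal $\fp$, and
$F\notin\fp$. Thus $R\ne0$.

By Sylvester's determinant, \eqref{DT} and \eqref{F}, there is a positive
integer $B\le E^{O(1)}$ such that $R$ has degree at most $d_j=BD_j$ in the
$j$-th block, and $h(R)\le E^{O(1)}\eta N$. Substituting $x_j(u^{(j)})$ for
$X_j$ turns $R$ into a multiple of $\Phi$. On the variables $X'$, this
substitution is a translation composed with a dilation in each block. So
the index of $R$ at the point formed by the truncated tuples, with respect
to $(d_1,\ldots,d_m)$, exceeds $\eps=1/(5C_1EB)$.

We have $\eps^{-1}\le E^{O(1)}$ and $d_j/d_{j+1}\ge E^{C_0}/2$, so
Theorem \ref{thprod} applies if $C_0$ is large. It gives an index $j$ and a
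non-zero integer polynomial $P$, vanishing at the truncation of
$\beta^{(j)}$, with
$$
\deg P\le E^{O(1)},\qquad
h(P)\le E^{O(1)}\eta N/D_j\le E^{O(1)}\eta T_j.
$$
Since $\eta T_j\ge1$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threl}]
Put $E_i=E^{C_0^i}$, $\eta_0=2E^{-C}$ and $\eta_{i+1}=E_{i+1}\eta_i$.
Choose $C$, independently of $E$, so large that $\eta_i\le E_i^{-C_0}$ and
$E_i^{C_0}\le E^C$ for $0\le i\le mK$. If the theorem failed, the
hypotheses of Proposition \ref{descent} would hold with $(E_0,\eta_0)$.
A non-empty subtuple of a spaced tuple is spaced. We could therefore apply
the proposition with $(E_i,\eta_i)$ for $i=0,1,\ldots,mK$ in turn, deleting
one coordinate each time. This is absurd, since there are at most $mK$
coordinates in all.
\end{proof}

\section{Auxiliary results}\label{aux}

We return to the notation of Section \ref{earlier}. For a word
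$W=b_1\ldots b_n$, the continuant $\mathcal K(W)$ is the denominator of
$[0;b_1,\ldots,b_n]$; it equals $1$ for the empty word. We use the
classical facts (see \cite{Pe}) that $\mathcal K$ is invariant under
reversal, that $\mathcal K(VW)\ge\mathcal K(V)\mathcal K(W)$, and that
\begin{equation}\label{det}
|p_iq_j-p_jq_i|=\mathcal K(a_{i+2}\ldots a_j)\qquad(i<j).
\end{equation}

\begin{lem}\label{lemw}
For $0\le i<j$ we have $\log q_j\le\|a_1\ldots a_j\|$ and
$$
\log q_j-\log q_i\ge\frac{\|a_{i+1}\ldots a_j\|-1}3.
$$
\end{lem}

\begin{proof}
The first bound follows from $q_n\le(1+a_n)q_{n-1}$. For
$W=a_{i+1}\ldots a_j$, the continuant $\mathcal K(W)$ is at least the
product of the letters of $W$, and $\mathcal K(W)^2\ge2^{|W|-1}$. Hence
$2\mathcal K(W)^3\ge e^{\|W\|}$, while $q_j\ge q_i\mathcal K(W)$.
\end{proof}

The next two lemmas produce relations between convergents.

\begin{lem}\label{lemcr}
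Let $0\le u<i_1<i_2<i_3<i_4<u+L\le v$. Suppose that
$a_{v+1}\ldots a_{v+L}$ is equal to $a_{u+1}\ldots a_{u+L}$ or to its
mirror image. Put $i'=i+v-u$ in the first case, and $i'=u+v+L-1-i$ in the
second. Then the eight convergents $x_l=p_{i_l}/q_{i_l}$ and
$y_l=p_{i_l'}/q_{i_l'}$ satisfy
$$
\frac{(x_1-x_2)(x_3-x_4)}{(x_1-x_3)(x_2-x_4)}
=\pm\frac{(y_1-y_2)(y_3-y_4)}{(y_1-y_3)(y_2-y_4)}.
$$
\end{lem}

\begin{proof}
By \eqref{det}, we have $|p_iq_j-p_jq_i|=|p_{i'}q_{j'}-p_{j'}q_{i'}|$ for
$i,j\in\{i_1,\ldots,i_4\}$. In each cross-ratio the denominators of the
convergents cancel.
\end{proof}

\begin{lem}\label{lemdep}
Let $n,\ell\ge1$ be integers, let $H\ge1$, and put $K=2n+1$. Let
$f_1,g_1,\ldots,f_K,g_K$ be integer polynomials in $n$ variables, of degree
at most $\ell$ and length at most $e^H$. There is a non-zero integer
polynomial $P$, with $\deg P\le K^2\ell$ and $h(P)\ll_n\ell H$, which
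vanishes at $(f_i(z)/g_i(z))_{1\le i\le K}$ whenever no $g_i(z)$ is zero.
\end{lem}

\begin{proof}
Put $D=K\ell$, and seek $P$ with partial degrees at most $D$ such that
$$
(g_1\cdots g_K)^DP(f_1/g_1,\ldots,f_K/g_K)=0.
$$
There are $(D+1)^K$ unknowns and at most
$(KD\ell+1)^n\le(D+1)^{K-1}$ equations, with integer coefficients bounded
by $e^{KDH}$. Siegel's lemma gives the result.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that $\xi$ is algebraic. Its degree is then at least three. Put
$$
K=8s+1,\qquad c_1=\frac c{4K}.
$$
Let $k$ be large, and drop it from the notation. By Roth's theorem and
Lemma \ref{lemw}, every letter of $a_1\ldots a_N$ has weight $o(T)$.

Call the factors described in (ii) \emph{exceptional}. To each other factor
attach a word of $\mathcal D$ of which it is a copy or a mirror image. Call
a factor \emph{repeated} if its word is also attached to another factor. By
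(i) and (ii), the repeated factors have total weight at least
$cT-T^{1-c}\ge2Kc_1T$. We distinguish two cases.

\smallskip
Assume first that some repeated factor has weight at least $c_1T$. Then
$a_1\ldots a_N$ contains a word $A=a_{u+1}\ldots a_{u+L}$ with
$\|A\|\ge c_1T$ and, further on, a disjoint copy of $A$ or of its mirror
image. Choose $i_1<\cdots<i_4$ cutting $A$ into five words of weight
$\|A\|/5+o(T)$. Arrange $0$ and the eight indices of Lemma \ref{lemcr} in
increasing order. Any two consecutive ones enclose a word of weight at
least $c_1T/6$. After clearing denominators, Lemma \ref{lemcr} gives a
non-trivial relation of degree $4$ and bounded length between the eight
convergents.

\smallskip
Assume now that every repeated factor has weight less than $c_1T$. Read the
factors from left to right, and make a cut each time the repeated factors
read since the previous cut reach a total weight of at least $c_1T$. Each
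cut uses up less than $2c_1T$ of this weight. We thus obtain indices
$0=i_0<i_1<\cdots<i_K\le N$ such that $i_1,\ldots,i_K$ are ends of factors
and any two consecutive indices enclose a word of weight at least $c_1T$.

For a word $W=b_1\ldots b_n$, put
$$
M(W)=\begin{pmatrix}b_1&1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}b_n&1\\1&0\end{pmatrix}.
$$
The row sums of $M(W)$ are at most $e^{\|W\|}$, reversing $W$ transposes
$M(W)$, and the first column of $M(a_0\ldots a_i)$ is $(p_i,q_i)$. Attach
to each word of $\mathcal D$ a matrix of four indeterminates. Write
$M(a_0\ldots a_{i_l})$ as $M(a_0)$ times the product of the matrices of the
factors. Replace the matrix of each non-exceptional factor by the
corresponding matrix of indeterminates or by its transpose, and keep the
other matrices as they are. This shows that
$$
p_{i_l}=f_l(z),\qquad q_{i_l}=g_l(z)\qquad(1\le l\le K)
$$
for a single point $z\in\Z^{4s}$, where $f_l$ and $g_l$ are integer
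polynomials of degree at most $\ell$ and of length at most
$(1+a_0)2^\ell\exp(T^{1-c})$. By Lemma \ref{lemdep} and (iii), these $K$
convergents form a zero of a non-zero integer polynomial $P$ with
$$
\deg P\le K^2\ell,\qquad h(P)\ll\ell(\ell+T^{1-c})\le T^{1-c+o(1)}.
$$

\smallskip
In both cases, Lemma \ref{lemw} shows that our tuple of convergents is
spaced at scale $T$, with the constants $K$ and $c_1/20$. It satisfies a
relation $P$ with $\deg P\le K^2\ell$ and $h(P)\le T^{1-c_1/20}$. As this
holds for every large $k$, Corollary \ref{cocrit} shows that $\xi$ is
transcendental, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $(q_n^{1/n})$ is bounded, Lemma \ref{lemw} gives
$N_k\ll T_k\ll N_k$. We may assume that every word of $\mathcal D_k$ is
used in the factorization. Removing one copy of each of them from
$a_1\ldots a_{N_k}$ leaves at least $cN_k$ letters, of total weight at
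least $cN_k\log2\gg T_k$. So condition (i) of Theorem \ref{th2} holds with
a smaller constant, and its other hypotheses are clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
Let $N$ be large, and let $J$ be the second half of a subinterval of
$[1,N]$ of length at least $cN$ covered by the repetitions. If the $k$-th
repetition meets $J$, then $n_k+\lambda_kr_k\ge cN/2$. So $n_k\ge cN/4$ or
$\lambda_k\gg N$, and in either case $\lambda_k\ge N^{1-o(1)}$. Let
$\Lambda$ be the largest power of $b$ which exceeds neither $N/\log N$ nor
any of these $\lambda_k$. Then $\Lambda=N^{1-o(1)}$, and $\Lambda$ divides
each of these $\lambda_k$.

The repetitions meeting $J$ thus split into words $B^\Lambda$, of length
$o(N)$, with $B$ in a fixed finite set. Those which lie within $J$ are
consecutive and fill all of $J$ but $o(N)$ positions. Together with the
word preceding them and the word following them, they form a factorization
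of $a_1\ldots a_N$ into at most $2+N/\Lambda=N^{o(1)}$ words. The distinct
words used are bounded in number, and their lengths add up to at most
$(1-c/2+o(1))N$. Theorem \ref{th1} applies to the sequence of all large
integers $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co2}]
The hypothesis implies that $\lambda_k$ tends to infinity and that
$\lambda_0+\cdots+\lambda_k\ll\lambda_k$. For infinitely many $k$ we have
$\max_{j\le k}\|B_j\|\ll\|B_k\|$. This is clear if $(\|B_k\|)$ is bounded,
and otherwise we take the indices at which $\|B_k\|$ sets a new record. For
such $k$, put $U=a_1\ldots a_{n_k-1}$ and
$A=B_k^{\lfloor\lambda_k/2\rfloor}$. Then $UAA$ is a prefix of
$a_1a_2\ldots$, and $\|UAA\|\ll\lambda_k\|B_k\|\ll\|A\|$.
Theorem \ref{th2} applies with $\mathcal D_k=\{U,A\}$ and $\ell_k=3$.
\end{proof}

\end{document}
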